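\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\overline{k}}
\newcommand{\kopt}{\overline{k}^{\rm opt}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{A short convergence proof for the computation of homogenized
coefficients by Arlequin coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A method due to R.~Cottereau approximates the homogenized coefficient of an
oscillatory medium by coupling that medium to a homogeneous one, whose
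coefficient is then optimized. O.~Gorynina, C.~Le~Bris and F.~Legoll proved
that, for periodic media, the optimal coefficient converges to the homogenized
one. We give a short, self-contained proof of their theorem and of the
accompanying existence and uniqueness results. After elimination of the
fine-scale unknown, all three properties follow from one linear equation on the
coarse finite element space. The argument requires no regularity of the
coefficient, holds in any dimension $d \geq 2$, takes the fine mesh into account
and yields a rate of convergence.
\end{abstract}

\section{Introduction}

In~\cite{cottereau}, Cottereau proposed the following way of computing an
effective coefficient. A sample of the heterogeneous material is surrounded by a
homogeneous material with a trial coefficient $\kb$. The two are tied together
on an overlap by the Arlequin method~\cite{arlequin}, and an affine Dirichlet
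condition is prescribed on the outer boundary. One then adjusts $\kb$ until the
response of the outer material is as close to affine as possible. Gorynina,
Le~Bris and Legoll made the discrete method consistent by enriching its space of
Lagrange multipliers~\cite{GLL1}, and analyzed the enriched method
in~\cite{GLL2}. Other procedures that select a constant coefficient by
optimization are studied in~\cite{embedded,LLR}. For the present one, we know of
no convergence proof besides that of~\cite{GLL2}.

\medskip

Our purpose is to give a much simpler one.

\medskip

We consider the operator $-\dive(k_\eps \nabla \cdot)$, with
$k_\eps(x) = k_{\rm per}(x/\eps)$. The field $k_{\rm per}$ is measurable and
$\ZZ^d$-periodic, and its values are symmetric matrices satisfying
$c_1 \leq k_{\rm per} \leq c_2$ for some $c_1, c_2 > 0$. With $Y = (0,1)^d$, the
homogenized matrix $k^\star$ is defined by
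\begin{equation} \label{eq:kstar}
k^\star p = \int_Y k_{\rm per}(p + \nabla w_p), \qquad
\dive\big(k_{\rm per}(p + \nabla w_p)\big) = 0 \ \text{ in } \RR^d,
\end{equation}
where $w_p \in H^1_{\rm loc}(\RR^d)$ is periodic. It is symmetric and positive
definite. The method involves a coarse mesh of size $H$, which stays fixed, and a
fine mesh of size $h$. When $k^\star$ and $\kb$ are scalar, the results
of~\cite{GLL2} are the following:
\begin{description}
\item[(i)] an optimal coefficient $\kopt_{\eps,h} \in (0,\infty)$ exists under
two variational conditions, which are met for small $\eps$ and $h$
\cite[Theorem~9]{GLL2};
\item[(ii)] $\displaystyle \lim_{\eps \to 0} \lim_{h \to 0} \kopt_{\eps,h}
= k^\star$, which is the main result \cite[Theorem~11]{GLL2};
\item[(iii)] for $h=0$ and small $\eps$, the optimal coefficient is unique
\cite[Theorem~15]{GLL2}.
\end{description}
They are established there for $d=2$ and H\"older continuous $k_{\rm per}$. The
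proof of~(ii) proceeds by compactness. The three unknowns of a saddle-point
system are bounded, the system is homogenized with oscillating test functions,
and a linear independence argument shows that the limit system has an affine
solution only if $\kb = k^\star$.

We use neither the saddle-point system nor its limit. The fine-scale energy does
not involve $\kb$, so the fine-scale unknown can be eliminated once and for all.
The deviation $v$ of the coarse solution from the affine function then solves
\begin{equation} \label{eq:intro}
(\kb A + S) \, v = (k^\star - \kb) \, b + r
\end{equation}
in a fixed Euclidean space, and the cost to be minimized is $\|v\|^2$. The
operator $A > 0$ and the vector $b \neq 0$ are fixed. The microstructure enters
only through $S \geq 0$ and $r$, which do not depend on $\kb$. The point is that
the limit of $S$ never has to be identified. It suffices that $S$ be bounded and
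$r$ small, and the latter is checked with a single comparison function. Indeed,
\eqref{eq:intro} then shows that $v$ is small for $\kb = k^\star$, and that it
cannot be small unless $\kb$ is close to $k^\star$.

Several ingredients are borrowed. From~\cite{GLL2} we take the
identities~\eqref{eq:psi} below, the use of $k^\star$ as a competitor, and the
idea of deriving uniqueness from the second derivative of the cost. The
elimination is the usual Schur complement of domain decomposition~\cite{TW}.
Lemma~\ref{lem:fortin} is a construction in the manner of Fortin~\cite{fortin},
and Lemma~\ref{lem:corrector} is the classical argument combining a flux
potential with a cut-off (see \cite[Chapter~1]{JKO} and~\cite{shen}; the
two-dimensional potential also appears in~\cite{GLL2}). All of these are proved
below, and no homogenization theorem is invoked.

\medskip

Section~\ref{sec:method} describes the method. Section~\ref{sec:scalar}
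derives~\eqref{eq:intro} and deduces~(i), (ii) and~(iii), see
Theorems~\ref{th:existence}, \ref{th:convergence} and~\ref{th:uniqueness}. The
matrix-valued results \cite[Theorems~19 and~20]{GLL2} follow from the same
estimate, in Appendix~\ref{sec:matrix}.

\section{Description of the computational approach} \label{sec:method}

\subsection{Mathematical setting}

Let $D_f \Subset \omega \Subset \Omega$ be bounded, connected, Lipschitz
polyhedral open sets of $\RR^d$, $d \geq 2$. In~\cite{GLL2}, they are concentric
squares. The oscillatory model occupies $\omega$. The constant model occupies
$U = \Omega \setminus \overline{D_f}$, which we assume connected. They overlap
on $D_c = \omega \setminus \overline{D_f}$. We write $\Gamma = \partial \Omega$,
$\Gamma_c = \partial \omega$ and $\Gamma_f = \partial D_f$. The energy is shared
between the models with the weights
$$
\beta = \tfrac12 \big( \mathbf{1}_\omega + \mathbf{1}_{D_f} \big),
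\qquad \alpha = 1 - \beta,
$$
which both equal $1/2$ on $D_c$. For a constant, symmetric, positive definite
$\kb$, set
$$
a_{\kb}(u,u') = \int_U \alpha \, \kb \nabla u \cdot \nabla u', \qquad
B_\eps(z,z') = \int_\omega \beta \, k_\eps \nabla z \cdot \nabla z'.
$$
The coupling uses the scalar product
$\CC(u,\phi) = \int_{D_c} \nabla u \cdot \nabla \phi + u \, \phi$ of $H^1(D_c)$.
Restrictions to $D_c$ are left implicit.

For $p \in \RR^d$, the enrichment function $\psi_p \in H^1(D_c)$ of~\cite{GLL1}
is defined by
$$
\forall \phi \in H^1(D_c), \qquad \CC(\psi_p,\phi)
= \frac12 \int_{\Gamma_c} (p \cdot n) \, \phi
- \frac12 \int_{\Gamma_f} (p \cdot n) \, \phi,
$$
where $n$ is the normal pointing out of $D_c$. Apply the divergence theorem on
$\omega$ and $D_f$, and then on their complements in $\Omega$. This gives
\begin{equation} \label{eq:psi}
\CC(\psi_p,z) = \int_\omega \beta \, p \cdot \nabla z, \qquad
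\CC(\psi_p,\theta) = - \int_U \alpha \, p \cdot \nabla \theta,
\end{equation}
for all $z \in H^1(\omega)$ and all $\theta \in H^1(U)$ vanishing on $\Gamma$.

\subsection{Discretization}

Fix a conforming simplicial mesh of $U$ such that $\overline{D_c}$ is a union of
simplices. Let $V_H$ be the associated $\mathbb{P}_1$ space, $V_H^0$ the
subspace of functions vanishing on $\Gamma$, and $W_H$ the space of restrictions
to $D_c$. For $h>0$, let $V_h \subset H^1(\omega)$ be the $\mathbb{P}_1$ space on
a fine mesh of $\omega$ that refines the coarse mesh in $D_c$. Of the limit
$h \to 0$ we only use that
\begin{equation} \label{eq:density}
\forall z \in H^1(\omega), \qquad
\dist(z,V_h) := \inf_{z_h \in V_h} \| z - z_h \|_{H^1(\omega)}
\xrightarrow[h \to 0]{} 0.
\end{equation}
We also allow $h=0$, in which case $V_h$ means $H^1(\omega)$.

The enriched multiplier space is the finite dimensional space
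$$
W = W_H + \{ \psi_p, \ p \in F \},
$$
where $F = \RR e_1$ in the scalar case and $F = \RR^d$ in the matrix case. In
both cases, $k^\star e_1 \in F$. Let $P : H^1(\omega) \to W$ be the restriction to
$D_c$ followed by the $\CC$-orthogonal projection onto $W$. For $u \in V_H$ and
$z \in V_h$, the Arlequin constraint requires that $\CC(u-z,\phi) = 0$ for all
$\phi \in W$. Since $W_H \subset W$, it reads $Pz = u$. The coupled problem is
thus
\begin{equation} \label{eq:arlequin}
\min \Big\{ \tfrac12 \, a_{\kb}(u,u) + \tfrac12 \, B_\eps(z,z), \quad
u \in x_1 + V_H^0, \quad z \in V_h, \quad Pz = u \Big\}.
\end{equation}

\begin{remark}
For $h>0$, the constraint is written in~\cite{GLL2} with $\psi_p$ replaced by its
$\CC$-orthogonal projection $\psi_p^h$ onto the fine $\mathbb{P}_1$ space of
$D_c$. As $u-z$ belongs to that space, $\CC(u-z,\psi_p^h) = \CC(u-z,\psi_p)$.
Hence~\eqref{eq:arlequin} is exactly the problem of~\cite{GLL2}, and $W$ and $P$
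can be taken independent of $h$.
\end{remark}

\section{The scalar-valued case} \label{sec:scalar}

We state the optimization problem in Section~\ref{sec:cost}, prove two lemmas in
Section~\ref{sec:lemmas} and derive~\eqref{eq:intro} in Section~\ref{sec:schur}.
Sections~\ref{sec:lemmas} and~\ref{sec:schur} are written so as to cover the
matrix case too. The last three subsections contain the theorems.

Constants denoted by $C$, $C_0$, $C_1$ may depend on the domains, the coarse mesh
and $k_{\rm per}$. They do not depend on $\eps$, $h$ or $\kb$.

\subsection{The optimization problem upon $\kb$} \label{sec:cost}

We equip $V_H^0$ with the scalar product
$\langle v,\theta \rangle = \int_U \nabla v \cdot \nabla \theta$ and its norm
$\| \cdot \|$. As we check below, \eqref{eq:arlequin} has a unique minimizer.
Write its first component as $u(\kb) = x_1 + v(\kb)$. The cost function is
$$
J_{\eps,h}(\kb) = \int_U | \nabla u(\kb) - e_1 |^2 = \| v(\kb) \|^2.
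$$
In the scalar case, an \emph{optimal coefficient} $\kopt_{\eps,h}$ is a minimizer
of $J_{\eps,h}$ over $(0,\infty)$. All errors will be measured by
\begin{equation} \label{eq:delta}
\delta = \delta(\eps,h) = \sqrt{\eps} + \dist(\chi_\eps,V_h),
\qquad \text{where} \quad \chi_\eps(x) = \eps \, w_{e_1}(x/\eps).
\end{equation}
By~\eqref{eq:density}, $\delta(\eps,h) \to \delta(\eps,0) = \sqrt{\eps}$ when
$h \to 0$.

\subsection{Two technical lemmas} \label{sec:lemmas}

The first lemma corrects a function so that it satisfies the constraint. It does
not involve $\eps$.

\begin{lemma} \label{lem:fortin}
There exists $h_0>0$ such that, for all $0 \leq h \leq h_0$, $z \in H^1(\omega)$
and $\phi \in W$, there is $z_h \in V_h$ with $P z_h = \phi$ and
$$
\| z - z_h \|_{H^1(\omega)}
\leq C \big( \dist(z,V_h) + \| Pz - \phi \|_{H^1(D_c)} \big).
$$
\end{lemma}

\begin{proof}
Extending the elements of a basis of $W$ to $\omega$, we get a linear map
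$R : W \to H^1(\omega)$ with $PR = {\rm Id}$. Let $\pi_h$ be the orthogonal
projection of $H^1(\omega)$ onto $V_h$. By~\eqref{eq:density}, $P \pi_h R$ tends
to the identity of the finite dimensional space $W$. For $h \leq h_0$, it
therefore has an inverse of norm at most $2$. The function
$$
z_h = \pi_h z + \pi_h R \, (P \pi_h R)^{-1} (\phi - P \pi_h z)
$$
has the required properties, because $P$ and $\pi_h$ have norm at most $1$.
\end{proof}

The second lemma is the only place where periodicity is used. It concerns
$\chi_\eps$ and the field
$g = k_{\rm per}(e_1 + \nabla w_{e_1}) - k^\star e_1$. By~\eqref{eq:kstar}, $g$ is
periodic, square integrable on $Y$, divergence-free and of mean zero.

\begin{lemma} \label{lem:corrector}
For all $0 < \eps \leq 1$ and $z \in H^1(\omega)$,
$$
\| P \chi_\eps \|_{H^1(D_c)} \leq C \eps, \qquad
\left| \int_\omega \beta \, g(\cdot/\eps) \cdot \nabla z \right|
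\leq C \sqrt{\eps} \, \| \nabla z \|_{L^2(\omega)}.
$$
\end{lemma}

\begin{proof}
Let $Q$ be $\omega$, $D_f$ or a coarse simplex. The layer
$Q_\eps = \{ x \in Q, \ \dist(x,\partial Q) < \eps \}$ meets at most
$C \eps^{1-d}$ of the cells $\eps(j+Y)$, $j \in \ZZ^d$. Each cell has volume
$\eps^d$.

The integral of $\nabla \chi_\eps$ over a full cell vanishes, and the cells cut by
$\partial Q$ meet $Q_\eps$. Hence $| \int_Q \nabla \chi_\eps | \leq C \eps$. We
also have $\| \chi_\eps \|_{L^2(\omega)} \leq C \eps$. It follows that
$\CC(\chi_\eps,\phi) = O(\eps)$ for each $\phi \in W_H$, since $\nabla \phi$ is
constant on coarse simplices, and for $\phi = \psi_p$, by~\eqref{eq:psi}. The same
then holds for the elements of an orthonormal basis of $W$, which gives the first
bound.

For the second bound, it suffices to estimate
$\int_Q g(\cdot/\eps) \cdot \nabla z$ for $Q = \omega$ and $Q = D_f$. Using
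Fourier series, solve $\Delta f = g$ with $f \in H^2_{\rm loc}(\RR^d)^d$
periodic. The function $\dive f$ is periodic and harmonic, hence constant. The
skew-symmetric matrix $\sigma_{ij} = \partial_j f_i - \partial_i f_j$ thus
satisfies $(\dive \sigma)_i := \sum_j \partial_j \sigma_{ij} = g_i$. Set
$$
\eta = \min \big( 1, \dist(\cdot,\partial Q)/\eps \big), \qquad
\tau = \eps \, \eta \, \sigma(\cdot/\eps).
$$
The field $\tau$ is skew-symmetric with entries in $H^1_0(Q)$, so
$\int_Q \dive \tau \cdot \nabla z = 0$. Indeed, this follows from
$\dive \dive \tau = 0$ for smooth, compactly supported skew-symmetric fields, and
extends by density. We may therefore replace $g(\cdot/\eps)$ by
$$
g(\cdot/\eps) - \dive \tau
= (1-\eta) \, g(\cdot/\eps) - \eps \, \sigma(\cdot/\eps) \nabla \eta.
$$
This field vanishes outside $Q_\eps$ and is bounded by
$(|g| + |\sigma|)(\cdot/\eps)$. Counting cells, we find that its squared $L^2(Q)$
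norm is at most $C \eps$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Elimination of the fine-scale unknown} \label{sec:schur}

Define the operator $A_{\kb}$ on $V_H^0$ and, for $p \in \RR^d$, the vector
$b_p \in V_H^0$ by
$$
\langle A_{\kb} \, v, \theta \rangle = a_{\kb}(v,\theta), \qquad
\langle b_p, \theta \rangle = \int_U \alpha \, p \cdot \nabla \theta.
$$
Choose $\theta \in V_H^0$ equal to $p \cdot x$ on $D_c$. The two
identities~\eqref{eq:psi} give
$\langle b_p,\theta \rangle = - \CC(\psi_p, p \cdot x)
= - |p|^2 \int_\omega \beta$. The linear map $p \mapsto b_p$ is thus injective,
and
\begin{equation} \label{eq:b}
C^{-1} |p| \leq \| b_p \| \leq C |p|.
\end{equation}

\begin{proposition} \label{prop:schur}
Let $\eps>0$ and $h \geq 0$. Problem~\eqref{eq:arlequin} has a unique minimizer.
There exist a symmetric operator $S \geq 0$ on $V_H^0$ and a vector $r \in V_H^0$,
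both independent of $\kb$, such that
\begin{equation} \label{eq:reduced}
(A_{\kb} + S) \, v(\kb) = b_{(k^\star - \kb) e_1} + r.
\end{equation}
In particular, $J_{\eps,h}$ is smooth. If $\eps \leq 1$ and $h \leq h_0$, then
$\| S \| \leq C$ and $\| r \| \leq C \delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the equation.} Let $u \in V_H$. The closed affine space
$\{ z \in V_h, \ Pz = u \}$ is not empty, since $u|_{D_c}$ extends to an element
of $V_h$. As $1 \in W$, the functions in $\ker P$ have mean zero on $D_c$, so
$B_\eps$ is coercive on $\ker P$ by the Poincar\'e--Wirtinger inequality. Hence
$B_\eps(z,z)$ has a unique minimizer $Lu$ in this affine space. It is
characterized by its $B_\eps$-orthogonality to $V_h \cap \ker P$, and is linear in
$u$. Set $s(u,u') = B_\eps(Lu,Lu')$. By orthogonality,
\begin{equation} \label{eq:anyz}
s(u,u') = B_\eps(z,Lu') \qquad \text{for any $z \in V_h$ such that $Pz = u$}.
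\end{equation}
Problem~\eqref{eq:arlequin} amounts to minimizing $a_{\kb}(u,u) + s(u,u)$ over
$x_1 + V_H^0$. Its unique solution is given by
\begin{equation} \label{eq:EL}
\forall \theta \in V_H^0, \qquad a_{\kb}(x_1+v,\theta) + s(x_1+v,\theta) = 0.
\end{equation}
Since $a_{\kb}(x_1,\theta) = \langle b_{\kb e_1},\theta \rangle$, this
is~\eqref{eq:reduced} with
$$
\langle Sv,\theta \rangle = s(v,\theta), \qquad
\langle r,\theta \rangle
= - \langle b_{k^\star e_1},\theta \rangle - s(x_1,\theta).
$$

\noindent
\textbf{Step 2: bound on $S$.} Let $\theta \in V_H^0$. Lemma~\ref{lem:fortin}
with $z=0$ and $\phi = \theta$ provides a competitor for $L\theta$ whose
$H^1(\omega)$ norm is at most $C \| \theta \|$. Therefore
$\| \nabla L\theta \|_{L^2(\omega)} \leq C \| \theta \|$, and $\| S \| \leq C$.

\medskip

\noindent
\textbf{Step 3: bound on $r$.} Let $q = k^\star e_1$. Thanks to the enrichment,
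$\psi_q \in W$. From~\eqref{eq:psi} and $PL\theta = \theta$, we obtain
$$
- \langle b_q,\theta \rangle = \CC(\psi_q,\theta) = \CC(\psi_q,L\theta)
= \int_\omega \beta \, q \cdot \nabla L\theta.
$$
Next apply Lemma~\ref{lem:fortin} with $z = x_1 + \chi_\eps$ and $\phi = x_1$. In
view of the first bound of Lemma~\ref{lem:corrector}, we get $z_h \in V_h$ with
$P z_h = x_1$ and $\| z - z_h \|_{H^1(\omega)} \leq C \delta$.
By~\eqref{eq:anyz}, $s(x_1,\theta) = B_\eps(z_h,L\theta)$. Since
$k_\eps \nabla z = q + g(\cdot/\eps)$, it follows that
$$
\langle r,\theta \rangle = B_\eps(z - z_h, L\theta)
- \int_\omega \beta \, g(\cdot/\eps) \cdot \nabla L\theta.
$$
By Step~2 and the second bound of Lemma~\ref{lem:corrector}, both terms are at
most $C \delta \| \theta \|$ in absolute value.
\end{proof}

Let $\eps \leq 1$ and $h \leq h_0$, and denote by $\lambda$ and $|\kb|$ the
smallest and largest eigenvalues of $\kb$. Since $1/2 \leq \alpha \leq 1$ on $U$,
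we have $\lambda/2 \leq A_{\kb} + S \leq |\kb| + C$. Taking norms
in~\eqref{eq:reduced} and using~\eqref{eq:b}, we get
\begin{align}
\lambda \, \| v(\kb) \| &\leq C \, | (\kb - k^\star) e_1 | + C \delta,
\label{eq:upper} \\
| (\kb - k^\star) e_1 | &\leq C \, (1 + |\kb|) \, \| v(\kb) \| + C \delta.
\label{eq:lower}
\end{align}
The first inequality gives $\| v(k^\star) \| \leq C \delta$. The second one then
yields the key estimate
\begin{equation} \label{eq:key}
J_{\eps,h}(\kb) \leq J_{\eps,h}(k^\star) \quad \Longrightarrow \quad
| (\kb - k^\star) e_1 | \leq C_0 \, (1 + |\kb|) \, \delta.
\end{equation}

\subsection{Existence of an optimal coefficient}

Until the end of Section~\ref{sec:scalar}, $\kb$ and $k^\star$ are positive
numbers, and~\eqref{eq:reduced} is~\eqref{eq:intro} with $A = A_1$ and
$b = b_{e_1}$. Set $C_1 = 2 C_0 (1+k^\star)$ and
$\delta_0 = \min \big( 1, k^\star/(2C_1) \big)$. Assume that $h \leq h_0$ and
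$\delta \leq \delta_0$, so that $\eps \leq 1$ and $C_0 \delta \leq 1/2$. We insert
$\kb \leq k^\star + |\kb - k^\star|$ in~\eqref{eq:key} and absorb the last term in
the left-hand side. This gives
\begin{equation} \label{eq:K}
\big\{ \kb>0, \ J_{\eps,h}(\kb) \leq J_{\eps,h}(k^\star) \big\}
\subset K_\delta := [k^\star - C_1 \delta, k^\star + C_1 \delta]
\subset \Big[ \frac{k^\star}{2}, \frac{3k^\star}{2} \Big].
\end{equation}

The variational conditions of~\cite{GLL2} involve two numbers that do not depend
on $\eps$ or $h$. The first is $m_\infty = \| u_\infty - x_1 \|^2$, where
$u_\infty$ minimizes $a_1(u,u)$ over $x_1 + V_H^0$; thus
$u_\infty - x_1 = -A^{-1} b$. The second is
$$
m_0 = \min \big\{ \| u - x_1 \|^2, \quad u \in x_1 + V_H^0, \quad
\text{$u$ constant on $D_c$} \big\}.
$$

\begin{theorem} \label{th:existence}
An optimal coefficient exists in each of the following cases:
\begin{itemize}
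\item[(a)] $0 \leq h \leq h_0$ and $\delta \leq \delta_0$;
\item[(b)] $\eps>0$ and $h \geq 0$ are arbitrary, and
$\inf J_{\eps,h} < \min(m_0,m_\infty)$.
\end{itemize}
The inequality in~(b) holds if $h \leq h_0$ and $\delta$ is small enough.
\end{theorem}

Only case~(a) is used in the sequel.

\begin{proof}
Case~(a) follows from~\eqref{eq:K} and the continuity of $J_{\eps,h}$.

For~(b), we examine the two ends of $(0,\infty)$. When $\kb \to \infty$,
\eqref{eq:intro} gives $v(\kb) \to -A^{-1} b$, so $J_{\eps,h}(\kb) \to m_\infty$.
Next, pick $u_0 \in x_1 + V_H^0$ vanishing on $D_c$. Then $L u_0 = 0$, and by
minimality
$$
\kb \, a_1\big(u(\kb),u(\kb)\big) + s\big(u(\kb),u(\kb)\big)
\leq \kb \, a_1(u_0,u_0).
$$
Hence $u(\kb)$ is bounded, and any of its cluster points $u$ as $\kb \to 0$
satisfies $s(u,u)=0$. Then $Lu$ is constant, and so is $u = PLu$ on $D_c$. This
shows that $\liminf_{\kb \to 0} J_{\eps,h}(\kb) \geq m_0$. Under~(b), minimizing
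sequences thus stay in a compact subset of $(0,\infty)$, and the infimum is
attained.

Finally, $m_\infty > 0$ because $b \neq 0$, and $m_0 \geq |D_c|$, whereas
$J_{\eps,h}(k^\star) \leq C \delta^2$.
\end{proof}

\subsection{Convergence to the homogenized coefficient}

\begin{theorem} \label{th:convergence}
Fix any coarse mesh. If $0 \leq h \leq h_0$ and $\delta \leq \delta_0$, every
optimal coefficient satisfies
\begin{equation} \label{eq:rate}
| \kopt_{\eps,h} - k^\star |
\leq C_1 \big( \sqrt{\eps} + \dist(\chi_\eps,V_h) \big).
\end{equation}
In particular, for $\sqrt{\eps} < \delta_0$ and any choice of optimal
coefficients,
\begin{equation} \label{eq:limit}
\limsup_{h \to 0} | \kopt_{\eps,h} - k^\star | \leq C_1 \sqrt{\eps}
\xrightarrow[\eps \to 0]{} 0.
\end{equation}
\end{theorem}

\begin{proof}
An optimal coefficient belongs to $K_\delta$ by~\eqref{eq:K}, which
is~\eqref{eq:rate}. Letting $h \to 0$ and using~\eqref{eq:density}
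gives~\eqref{eq:limit}.
\end{proof}

Theorem~\ref{th:uniqueness} below shows that $\lim_{h \to 0} \kopt_{\eps,h}$
exists for small $\eps$, so that~(ii) holds exactly as written. We do not claim
that the rate $\sqrt{\eps}$ is sharp, or that $C_1$ is uniform in $H$.

\begin{remark}
On shape-regular fine meshes, the two limits can be taken together. For any
smooth periodic $\widetilde{w}$ and $h \leq \eps \leq 1$, nodal interpolation of
$\eps \, \widetilde{w}(\cdot/\eps)$ gives
$$
\dist(\chi_\eps,V_h) \leq C \| w_{e_1} - \widetilde{w} \|_{H^1(Y)}
+ C' \, \frac{h}{\eps} \, \| \nabla^2 \widetilde{w} \|_{L^\infty},
$$
where $C'$ depends on the shape regularity. By density of smooth functions,
$\kopt_{\eps,h} \to k^\star$ whenever $\eps \to 0$ and $h/\eps \to 0$.
\end{remark}

\subsection{Uniqueness for small $\eps$}

\begin{theorem} \label{th:uniqueness}
There exists $\delta_1 \in (0,\delta_0]$ such that the optimal coefficient is
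unique whenever $0 \leq h \leq h_0$ and $\delta \leq \delta_1$. If
$\sqrt{\eps} < \delta_1$, then $\kopt_{\eps,h} \to \kopt_{\eps,0}$ as $h \to 0$.
Consequently,
$$
\lim_{\eps \to 0} \lim_{h \to 0} \kopt_{\eps,h} = k^\star.
$$
\end{theorem}

\begin{proof}
Let $M = \kb A + S$. For $\kb \in K_\delta$, we have
$\| M \| + \| M^{-1} \| \leq C$ and, by~\eqref{eq:upper},
$\| v \| \leq C \delta$. Differentiating~\eqref{eq:intro} twice with respect to
$\kb$ gives
$$
M v' = - b - A v, \qquad M v'' = - 2 A v'.
$$
Hence $\| v' \| \geq C^{-1} \| b \| - C \delta$ and $\| v'' \| \leq C \| v' \|$.
Since $b \neq 0$, we obtain, for $\delta$ small enough,
$$
\tfrac12 J_{\eps,h}'' = \| v' \|^2 + \langle v,v'' \rangle
\geq \| v' \| \, \big( \| v' \| - C \delta \big) > 0
\qquad \text{on $K_\delta$}.
$$
The cost is thus strictly convex on an interval that contains all its minimizers,
which proves uniqueness.

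Now fix $\eps$ with $\sqrt{\eps} < \delta_1$, and write $s_h$ and $L_h$ for $s$
and $L$. Let $u \in V_H$. Lemma~\ref{lem:fortin} with $z = L_0 u$ and $\phi = u$
provides $z_h \in V_h$ with $P z_h = u$ and $z_h \to L_0 u$ in $H^1(\omega)$.
Therefore
$$
s_0(u,u) \leq s_h(u,u) \leq B_\eps(z_h,z_h) \xrightarrow[h \to 0]{} s_0(u,u).
$$
By polarization, $s_h \to s_0$ on the finite dimensional space $V_H$. In view
of~\eqref{eq:EL}, $J_{\eps,h} \to J_{\eps,0}$ uniformly on
$[k^\star/2,3k^\star/2]$. By~\eqref{eq:K}, this interval contains
$\kopt_{\eps,h}$ for all small $h \geq 0$. Any cluster point of $\kopt_{\eps,h}$
thus minimizes $J_{\eps,0}$, and equals $\kopt_{\eps,0}$ by uniqueness. The last
assertion follows from~\eqref{eq:limit}.
\end{proof}

\appendix

\section{The matrix-valued case} \label{sec:matrix}

We now let $k^\star$ be a matrix and take $F = \RR^d$. As in~\cite{GLL2}, we fix
$0 < c_- < c_+$ and minimize $J_{\eps,h}$ over the set $\mathcal{M}$ of symmetric
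matrices such that $c_- \leq \kb \leq c_+$.

\begin{theorem} \label{th:matrix}
For all $\eps>0$ and $h \geq 0$, $J_{\eps,h}$ has a minimizer in $\mathcal{M}$.
If $k^\star \in \mathcal{M}$, $\eps \leq 1$ and $0 \leq h \leq h_0$, every
minimizer satisfies
$$
| \kopt_{\eps,h} \, e_1 - k^\star e_1 | \leq C_0 \, (1 + c_+) \, \delta(\eps,h).
$$
In particular, $\kopt_{\eps,0} \, e_1 \to k^\star e_1$ as $\eps \to 0$, and
$\displaystyle \lim_{\eps \to 0} \limsup_{h \to 0}
| \kopt_{\eps,h} \, e_1 - k^\star e_1 | = 0$.
\end{theorem}

\begin{proof}
The set $\mathcal{M}$ is compact, and $J_{\eps,h}$ is continuous
by~\eqref{eq:EL}. This part does not use periodicity. The estimate
is~\eqref{eq:key} with $|\kb| \leq c_+$.
\end{proof}

As in~\cite{GLL2}, uniqueness is not asserted in this case. The limit in $h$ is
handled there by setting $h=0$; Theorem~\ref{th:matrix} covers both that case and
all cluster points as $h \to 0$. The other columns of $k^\star$ are obtained by
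replacing $x_1$ and $e_1$ with $x_j$ and $e_j$ throughout.

\end{document}
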